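# A short proof of the Ling–Tong theorem on testing for a threshold in a moving average

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ling and Tong (2005) found the null limit law of the quasi-likelihood ratio statistic for a linear moving average against threshold alternatives. We give a short proof based on two observations. First, an exact quadratic identity for the residual sum of squares holds on the whole parameter space. Second, the expected oscillation of the score process, which has infinitely many markers, is at most a constant times that of one i.i.d. process with a single marker. The proof needs no chaining and no separate consistency argument. It also removes the assumptions that the innovations have a density and a fourth moment.

## 1. The theorem

Let $(\varepsilon_t)_{t\in\mathbb Z}$ be i.i.d. with mean $0$ and variance $\sigma^2\in(0,\infty)$. Fix integers $p\ge q\ge1$ and $d\ge1$, and a finite interval $[a,b]$. We work under the null hypothesis
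$$y_t=\varepsilon_t+\sum_{i=1}^p\phi_{0i}\,\varepsilon_{t-i}.$$
The parameter $\lambda=(\phi,\psi)$ ranges over a compact set $\Lambda=\Theta\times\Theta_\psi\subset\mathbb R^p\times\mathbb R^q$ with $\lambda_0=(\phi_0,0)$ in its interior. Put $\psi_i=0$ for $i>q$, and $I_t(r)=1\{y_{t-d}\le r\}$. We assume:

**(A)** $\sum_i|\phi_i|<1$ and $\sum_i|\phi_i+\psi_i|<1$ for all $\lambda\in\Lambda$.

**(B)** The law of $\varepsilon_0$ has no atoms, $P(y_0\le a)>0$ and $P(y_0>b)>0$.

Condition (A) is Assumption 2.1 of Ling and Tong [10]. Their Assumption 2.2 asks for a continuous positive density and $E\varepsilon_0^4<\infty$. It implies (B) for every $[a,b]$.

**The statistic.** The residuals of the threshold model are
$$\tilde e_t(\lambda,r)=y_t-\sum_{i=1}^p\bigl(\phi_i+\psi_iI_t(r)\bigr)\tilde e_{t-i}(\lambda,r),\qquad t\ge1,$$
computed with $y_s$ and $\tilde e_s$ replaced by $0$ for $s\le0$. Let $L_n(\lambda,r)=\sum_{t=1}^n\tilde e_t(\lambda,r)^2$, and let $\hat\lambda_n(r)$ minimise it over $\Lambda$. The null minimum $L_n^0=\min_{\phi\in\Theta}L_n((\phi,0),r)$ does not depend on $r$. Set
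$$Q_n(r)=L_n^0-L_n(\hat\lambda_n(r),r),\qquad \hat\sigma_n^2=L_n^0/n,\qquad LR_n=\hat\sigma_n^{-2}\sup_{r\in[a,b]}Q_n(r).$$

**The limit.** Define $\pi_i$ by $\sum_{i\ge0}\pi_iz^i=(1+\sum_{i=1}^p\phi_{0i}z^i)^{-1}$, and put
$$X_t(r)=\bigl(\varepsilon_{t-1},\dots,\varepsilon_{t-p},\ I_t(r)\varepsilon_{t-1},\dots,I_t(r)\varepsilon_{t-q}\bigr)',$$
$$U_t(r)=\sum_{i\ge0}\pi_iX_{t-i}(r),\qquad S_n(r)=\frac1{\sqrt n}\sum_{t=1}^n\varepsilon_tU_t(r).$$
In blocks of sizes $p$ and $q$, write
$$S_n(r)=\begin{pmatrix}S_n^{(1)}\\ S_n^{(2)}(r)\end{pmatrix},\qquad E\,U_0(r)U_0(s)'=\begin{pmatrix}\Sigma&\Sigma_{1s}\\ \Sigma_{1r}'&\Sigma_{rs}\end{pmatrix}.$$
Finally, let
$$\Omega_r=E\,U_0(r)U_0(r)',\qquad K_{rs}=\Sigma_{rs}-\Sigma_{1r}'\Sigma^{-1}\Sigma_{1s},\qquad T_n(r)=S_n^{(2)}(r)-\Sigma_{1r}'\Sigma^{-1}S_n^{(1)}.$$

**Theorem.** *Under (A) and (B), the matrices $\Omega_r$ and $K_{rr}$ are positive definite for $r\in[a,b]$, and the following hold.*

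*(i) $T_n\Rightarrow\sigma G$ in $D[a,b]^q$, where $G$ is a centred Gaussian process with continuous paths and covariance kernel $K_{rs}$.*

*(ii) Uniformly in $r\in[a,b]$,*
$$\sqrt n\bigl(\hat\lambda_n(r)-\lambda_0\bigr)=\Omega_r^{-1}S_n(r)+o_p(1),\qquad Q_n(r)=T_n(r)'K_{rr}^{-1}T_n(r)+o_p(1).$$

*(iii) $LR_n$ converges in distribution to $\sup_{r\in[a,b]}G(r)'K_{rr}^{-1}G(r)$.*

Part (iii) is the main result of [10], Theorem 2.2. Parts (i) and (ii) correspond to its Theorem 2.1 and Lemma 2.1. Our $U_t$ and $T_n$ have the opposite sign to theirs, which changes no statement.

**Normalisation.** The statistic printed in [10] is $2LR_n$, because the factor $-2$ is applied there to sums of squares rather than to half sums of squares. This is a slip. As the proof below shows, $LR_n$ has the limit stated in [10], and the statistic as printed has twice that limit.

## 2. Previous work and what is new

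The autoregressive analogue of the theorem is due to Chan [4]. Moving averages are harder for two reasons. The residuals are nonlinear in $\lambda$, and each term of the score involves infinitely many threshold variables $y_{t-d-i}$, called markers.

The proof in [10] uses nine auxiliary lemmas and two appendix theorems. Tightness comes from fourth-moment bounds on increments, a grid that depends on $n$, and a chaining inequality [3, Theorem 12.2]. The likelihood expansion comes from an identification lemma, a uniform consistency proof, bounds on two derivatives of the residuals, and Taylor's formula.

Later papers treat more general models. Li and Li allow GARCH errors [8] and ARMA models [9]. Goracci, Giannerini, Chan and Tong [5] and Angelini et al. [1] study Lagrange multiplier statistics, which avoid minimising under the alternative. Both of these papers keep the density and fourth-moment assumptions. General uniform central limit theorems for martingales [7, 11] offer another approach to tightness, but they rest on chaining themselves and do not supply the likelihood expansion. I know of no earlier simplification of the proof in [10].

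The new points are these.

1. **The global identity (4).** It gives the uniform $\sqrt n$ rate and the expansion together, from a single uniform law of large numbers.
2. **The comparison inequality (6).** It reduces infinitely many dependent markers to one marker and independent observations. Doob's inequality then gives tightness.
3. **Weaker hypotheses.** Finite variance and (B) suffice.

Several ingredients are classical. Splitting a finitely dependent sum into residue classes appears in Hoeffding [6]. Ordering independent observations by their marker goes back to Bhattacharya [2]; see Stute [12] for the i.i.d. marked process. The covering argument in Lemma 2 is Wald's [14], in the form used by Tauchen [13]. Lemma 1 is a scalar version of the appendix of [10]. All these steps are proved below.

Beyond elementary facts, we quote only the ergodic theorem, the continuous mapping theorem and the following textbook results.

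* **Doob's inequality.** A nonnegative submartingale satisfies $E\max_{k\le m}Z_k^2\le4EZ_m^2$.
* **Martingale CLT** [3, Theorem 23.1]. If $(\xi_t)$ is a stationary ergodic square-integrable martingale difference sequence, then $n^{-1/2}\sum_{t=1}^n\xi_t\Rightarrow \mathcal N(0,E\xi_0^2)$.
* **Convergence criterion** [3, Theorems 15.1 and 15.5]. Suppose that càdlàg processes $Z_n$ on $[a,b]$ have convergent finite-dimensional laws and that, for every $\eta>0$,
$$\lim_{\delta\to0}\limsup_nP\Bigl(\sup_{|r-s|\le\delta}|Z_n(r)-Z_n(s)|>\eta\Bigr)=0.$$
Then $Z_n$ converges weakly to a process with continuous paths. For vector processes the displayed condition is checked coordinatewise.

## 3. An exact quadratic identity

Write $\theta=(\lambda,r)\in\Gamma=\Lambda\times[a,b]$ and $h=\lambda-\lambda_0$. Define operators on two-sided sequences by
$$(B_ix)_t=x_{t-i}\quad(1\le i\le p),\qquad (B_{p+j}x)_t=I_t(r)x_{t-j}\quad(1\le j\le q),$$
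$$(A_\theta x)_t=x_t+\sum_{i=1}^p\bigl(\phi_i+\psi_iI_t(r)\bigr)x_{t-i}.$$
Let $A_0$ be this operator at $\lambda=\lambda_0$. With $X^k$ denoting the $k$th coordinate of $X$, we have
$$A_\theta=A_0+\sum_{l=1}^{p+q}h_lB_l,\qquad A_0\varepsilon=y,\qquad B_k\varepsilon=X^k.\tag{1}$$

By (A) and compactness, there is $\rho\in(0,1)$ such that $\sum_i|\phi_i+\psi_iI_t(r)|\le\rho^p$ for all $t$ and $\theta$. If $(A_\theta z)_t=0$ for all $t>s$, induction on $t$ therefore gives
$$|z_t|\le\rho^{\,t-s}\max_{s-p<k\le s}|z_k|\qquad(t>s-p).\tag{2}$$

Call a family $x_t(\theta)=f(\theta;\varepsilon_t,\varepsilon_{t-1},\dots)$ *regular* if $E\sup_\Gamma|x_0|^2<\infty$ and, for each fixed $\theta$, the function $x_0$ is almost surely continuous at $\theta$. Call it *predictable* if $x_t$ does not involve $\varepsilon_t$. Since $y_0$ has no atoms, each $B_l$ maps regular families to regular predictable ones.

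All families constructed below are almost surely continuous along every sequence with $\lambda_k\to\lambda$ and $r_k\downarrow r$. Their suprema thus reduce to countable ones and are measurable.

**Lemma 1.** *If $x$ is regular and predictable, then $A_\theta z=x$ has a regular predictable solution $z$.*

*Proof.* Let $g_{t,s}$ equal $0$ for $t<s$ and $1$ for $t=s$, and let it satisfy $(A_\theta g_{\cdot,s})_t=0$ for $t>s$. It is a polynomial in $\lambda$ and $I_{s+1}(r),\dots,I_t(r)$, and $|g_{t,s}|\le\rho^{t-s}$ by (2). The series
$$z_t=\sum_{s\le t}g_{t,s}\,x_s$$
is dominated by $\sum_{s\le t}\rho^{t-s}\sup_\Gamma|x_s|\in L^2$. So it converges uniformly on $\Gamma$ almost surely, and its sum is regular and predictable. Since $A_\theta g_{\cdot,s}$ is the unit impulse at $s$, we have $A_\theta z=x$. ∎

For $A_0$ the construction gives $g_{t,s}=\pi_{t-s}$. Hence $|\pi_i|\le\rho^i$, the family $U$ is regular and predictable, and $A_0U=X$.

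By Lemma 1, choose a regular predictable matrix $W=(W^{kl})$ with $A_\theta W^{kl}=B_lU^k$. Define
$$V_t=U_t-W_th,\qquad e_t=\varepsilon_t-h'V_t.$$
Two applications of (1) give
$$A_\theta V=A_0U=X,\qquad A_\theta e=(y+h'X)-h'X=y.\tag{3}$$
Thus $e$ is a stationary solution of the residual recursion. Squaring its definition,
$$e_t^2=\varepsilon_t^2-2\varepsilon_th'U_t+h'F_th,\qquad\text{where }F_t=V_tV_t'+2\varepsilon_tW_t.$$
Put $u=\sqrt n\,h$ and sum over $t$. For **every** $\theta\in\Gamma$ we obtain
$$\boxed{\,L_n(\lambda,r)-L_n(\lambda_0,r)=-2u'S_n(r)+u'H_n(\theta)u+R_n(\theta).\,}\tag{4}$$
Here $H_n=n^{-1}\sum_{t=1}^nF_t$, and $R_n$ accounts only for the initial values:
$$R_n(\theta)=\sum_{t=1}^n\bigl[\Delta_t(\lambda,r)-\Delta_t(\lambda_0,r)\bigr],\qquad\Delta_t=\tilde e_t^{\,2}-e_t^2.$$

The value of (4) is that the limit of $H_n$ is positive definite on all of $\Gamma$, not only near $\lambda_0$.

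**Lemma 2.** *The matrix $H(\theta)=E\,V_0V_0'$ is continuous and positive definite on $\Gamma$, and $H(\lambda_0,r)=\Omega_r$. Moreover $\sup_\Gamma|H_n-H|\to0$ almost surely.*

*Proof.* Regularity gives $E\sup_\Gamma|F_0|<\infty$, and predictability of $W$ gives $EF_0=H$. At $h=0$ we have $V=U$, so $H(\lambda_0,r)=\Omega_r$. For each $\theta$, dominated convergence shows that
$$E\sup_{\vartheta\in\Gamma,\ |\vartheta-\theta|<\delta}|F_0(\vartheta)-F_0(\theta)|\to0\qquad(\delta\to0).$$
In particular $H$ is continuous. Given $\eta>0$, cover $\Gamma$ by finitely many balls for which this expectation is below $\eta$. Apply the ergodic theorem to $F_t$ at each centre and to the corresponding supremum over each ball. This gives $\limsup_n\sup_\Gamma|H_n-H|\le2\eta$ almost surely.

Now suppose that $\nu'H(\theta)\nu=0$ for some $\nu=(\alpha,\beta)\in\mathbb R^p\times\mathbb R^q$. Then $\nu'V_t=0$ almost surely for all $t$. By (3),
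$$0=\nu'X_t(r)=\sum_{i\le p}\alpha_i\varepsilon_{t-i}+I_t(r)\sum_{j\le q}\beta_j\varepsilon_{t-j}\qquad\text{a.s.}$$
A nontrivial linear combination of independent atomless variables is almost surely nonzero. By (B), both $\{I_t(r)=0\}$ and $\{I_t(r)=1\}$ have positive probability. The first event forces $\alpha=0$, and the second then forces $\beta=0$. ∎

**Lemma 3.** *Almost surely, $\sup_{n,\theta}|R_n(\theta)|<\infty$, and $\sup_{n,r}|R_n(\lambda,r)|\to0$ as $\lambda\to\lambda_0$.*

*Proof.* Fix $t$. As $r$ varies, $\tilde e_t$ runs through finitely many polynomials in $\lambda$. Also $|e_t-\varepsilon_t|\le|h|\sup_\Gamma|V_t|$. So $\tilde e_t$ and $e_t$ are almost surely bounded on $\Gamma$, and
$$\sup_r|\Delta_t(\lambda,r)-\Delta_t(\lambda_0,r)|\to0\qquad(\lambda\to\lambda_0).$$

For $t>d$ we have $(A_\theta(\tilde e-e))_t=0$. By (2), there is a finite random variable $J$ with $\sup_\Gamma|\tilde e_t-e_t|\le J\rho^t$ for all $t\ge1$. Hence
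$$\sum_{t\ge1}\sup_\Gamma|\Delta_t|\le\sum_{t\ge1}J\rho^t\Bigl(J\rho^t+2\sup_\Gamma|e_t|\Bigr)<\infty\qquad\text{a.s.},\tag{5}$$
because $\sum_{t\ge1}\rho^t\sup_\Gamma|e_t|$ has finite mean. This proves the first claim. The second follows by dominated convergence for series. ∎

## 4. The score process

**Lemma 4.** *$S_n$ converges weakly in $D[a,b]^{p+q}$ to a centred Gaussian process with continuous paths and covariance $\sigma^2E\,U_0(r)U_0(s)'$.*

*Proof.* Any linear combination of the coordinates of $\varepsilon_tU_t(r)$, at finitely many values of $r$, is a stationary ergodic square-integrable martingale difference sequence. The martingale CLT therefore gives the finite-dimensional limits.

The first $p$ coordinates of $S_n$ do not depend on $r$. Fix $j\le q$ and consider coordinate $p+j$:
$$Z_n(r)=\frac1{\sqrt n}\sum_{i\ge0}\pi_i\sum_{t=1}^n\varepsilon_t\varepsilon_{t-i-j}\,1\{y_{t-i-d}\le r\}.$$
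Divide $[a,b]$ into $N$ equal cells by $a=r_0<\dots<r_N=b$, and define the seminorm
$$w(f)=\max_{1\le l\le N}\ \sup_{r_{l-1}\le r\le r_l}|f(r)-f(r_{l-1})|.$$
If $|r-s|\le(b-a)/N$, then $|f(r)-f(s)|\le3w(f)$. By the convergence criterion, it suffices to show that $\lim_N\limsup_nE\,w(Z_n)=0$.

*Step 1: reduction to one i.i.d. process.* Let $(\xi_k,Y_k)_{k\ge1}$ be i.i.d. copies of $(\xi,Y)=(\varepsilon_0\varepsilon_{-j},\,y_{-d})$. Then $E[\xi\mid Y]=0$ and $E\xi^2=\sigma^4$. Put
$$M_n(r)=\sum_{k=1}^n\xi_k1\{Y_k\le r\}.$$
For $k\le n$, the process $M_n-M_k$ is centred and independent of $M_k$. So $E\,w(M_k)\le E\,w(M_n)$ by Jensen's inequality.

For every $t$ and every $i\ge0$, the pair $(\varepsilon_t\varepsilon_{t-i-j},\,y_{t-i-d})$ has the law of $(\xi,Y)$. Indeed, $\varepsilon_t$ is independent of $(\varepsilon_{t-i-j},y_{t-i-d})$, which has the law of $(\varepsilon_{-j},y_{-d})$.

This pair involves only those $\varepsilon_s$ with $t-m_i<s\le t$, where $m_i=i+d+p+1$. For fixed $i$, the pairs are therefore independent as $t$ runs through a residue class modulo $m_i$. So the $i$th inner sum in $Z_n$ splits into $m_i$ processes, each distributed as $M_k$ for some $0\le k\le n$. The triangle inequality gives
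$$\boxed{\,E\,w(Z_n)\le C\,E\,w(M_n/\sqrt n),\qquad C=\sum_{i\ge0}m_i|\pi_i|<\infty.\,}\tag{6}$$

*Step 2: Doob's inequality in each cell.* Let
$$\zeta_{nl}=\frac{M_n(r_l)-M_n(r_{l-1})}{\sqrt n},\qquad v_l=E\zeta_{nl}^2=E\,\xi^21\{r_{l-1}<Y\le r_l\}.$$
Condition on $Y_1,\dots,Y_n$. The $\xi_k$ remain independent and centred. List those with $Y_k\in(r_{l-1},r_l]$ in increasing order of $Y_k$. For $r$ in this cell, $M_n(r)-M_n(r_{l-1})$ is a partial sum of the list, and the partial sums form a martingale.

Fix $\eta>0$. The convex function $x\mapsto(|x|/\sqrt n-\eta)_+$ turns this martingale into a nonnegative submartingale. Apply Doob's inequality, remove the conditioning, and bound the maximum over cells by the sum:
$$E\bigl(w(M_n/\sqrt n)-\eta\bigr)_+^2\le4\sum_{l=1}^NE\bigl(|\zeta_{nl}|-\eta\bigr)_+^2.\tag{7}$$

By the ordinary CLT, $\zeta_{nl}\Rightarrow\zeta_l\sim\mathcal N(0,v_l)$. Since $E\zeta_{nl}^2=E\zeta_l^2$ for all $n$, the squares $\zeta_{nl}^2$ are uniformly integrable. Hence
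$$E\bigl(|\zeta_{nl}|-\eta\bigr)_+^2\to E\bigl(|\zeta_l|-\eta\bigr)_+^2\le\frac{E\zeta_l^4}{\eta^2}=\frac{3v_l^2}{\eta^2}.$$
As $\sum_lv_l\le\sigma^4$, inequality (7) and Cauchy–Schwarz yield
$$\limsup_nE\,w(M_n/\sqrt n)\le\eta+\frac{\sigma^2}{\eta}\sqrt{12\max_lv_l}.$$
Since $Y$ has no atoms, $r\mapsto E\,\xi^21\{Y\le r\}$ is uniformly continuous on $[a,b]$. Thus $\max_lv_l\to0$ as $N\to\infty$. Let $N\to\infty$, then $\eta\to0$, and use (6). ∎

## 5. Proof of the theorem

By Lemma 2, $\Omega_r$ is continuous and positive definite on $[a,b]$. So are its block $\Sigma$ and the Schur complement $K_{rr}$.

**(i)** We have $T_n(r)=(-\Sigma_{1r}'\Sigma^{-1},\ \mathrm{Id}_q)\,S_n(r)$, and the matrix factor is continuous in $r$. By Lemma 4, $T_n$ converges to a continuous centred Gaussian process. Multiplying out the blocks gives its covariance as $\sigma^2K_{rs}$.

**(ii)** All $O_p$ and $o_p$ terms here are uniform in $r\in[a,b]$. Put
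$$\hat u=\sqrt n\bigl(\hat\lambda_n(r)-\lambda_0\bigr),\qquad u^*=\Omega_r^{-1}S_n(r).$$
Lemma 4 gives $S_n=O_p(1)$, so $u^*=O_p(1)$. Since $\lambda_0$ is interior, $\lambda_0+u^*/\sqrt n\in\Lambda$ for all $r$ with probability tending to one.

By Lemma 2 there is $c>0$ such that, almost surely for all large $n$, we have $u'H_n(\theta)u\ge c|u|^2$ for all $u$ and $\theta$. At the minimiser, the left side of (4) is at most $0$. Therefore
$$c|\hat u|^2\le2|\hat u|\,|S_n(r)|+\sup_\Gamma|R_n|,$$
and $\hat u=O_p(1)$ by Lemma 3.

Thus $h=u/\sqrt n=o_p(1)$ at both $u=\hat u$ and $u=u^*$. At these two points, Lemmas 2 and 3 give $H_n=\Omega_r+o_p(1)$ and $R_n=o_p(1)$. So the right side of (4) equals
$$(u-u^*)'\Omega_r(u-u^*)-S_n(r)'\Omega_r^{-1}S_n(r)+o_p(1).$$
Its value at $\hat u$ is at most its value at $u^*$. Hence $\hat u-u^*=o_p(1)$, which is the first claim, and
$$L_n(\hat\lambda_n(r),r)=L_n(\lambda_0,r)-S_n(r)'\Omega_r^{-1}S_n(r)+o_p(1).\tag{8}$$
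The same argument on the slice $\psi=0$ gives
$$L_n^0=L_n(\lambda_0,r)-S_n^{(1)\prime}\Sigma^{-1}S_n^{(1)}+o_p(1).\tag{9}$$
Subtract (8) from (9). The second claim follows from the block inversion formula
$$S_n'\Omega_r^{-1}S_n=S_n^{(1)\prime}\Sigma^{-1}S_n^{(1)}+T_n'K_{rr}^{-1}T_n.$$

**(iii)** By (9) and (5), $L_n^0=\sum_{t=1}^n\varepsilon_t^2+O_p(1)$. So $\hat\sigma_n^2\to\sigma^2$ in probability. The functional $f\mapsto\sup_rf(r)'K_{rr}^{-1}f(r)$ is continuous at every continuous $f$, because Skorokhod convergence to a continuous limit is uniform. Part (iii) now follows from (i), (ii) and the continuous mapping theorem. ∎

**Remark.** Theorem 2.1 of [10] states (i) on every compact interval, with (A) replaced by invertibility of the null model. In the present sign convention, this means that the roots of $z^p+\sum_i\phi_{0i}z^{p-i}$ lie inside the unit circle. Our proof covers that case too. The $\pi_i$ still decay geometrically, so $U$ is regular, $A_0U=X$, and Lemma 4 is unchanged. Continuity and positive definiteness of $\Omega_r$ follow as in Lemma 2, with $U$ in place of $V$.

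## References

1. F. Angelini, M. Castellani, S. Giannerini and G. Goracci (2023). Testing for threshold effects in presence of heteroskedasticity and measurement error with an application to Italian strikes. arXiv:2308.00444.
2. P. K. Bhattacharya (1974). Convergence of sample paths of normalized sums of induced order statistics. *Ann. Statist.* 2, 1034–1039.
3. P. Billingsley (1968). *Convergence of Probability Measures.* Wiley.
4. K. S. Chan (1990). Testing for threshold autoregression. *Ann. Statist.* 18, 1886–1894.
5. G. Goracci, S. Giannerini, K. S. Chan and H. Tong (2021). Testing for threshold effects in the TARMA framework. arXiv:2103.13977.
6. W. Hoeffding (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58, 13–30.
7. S. Levental (1989). A uniform CLT for uniformly bounded families of martingale differences. *J. Theoret. Probab.* 2, 271–287.
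8. G. Li and W. K. Li (2008). Testing for threshold moving average with conditional heteroscedasticity. *Statist. Sinica* 18, 647–665.
9. G. Li and W. K. Li (2011). Testing a linear time series model against its threshold extension. *Biometrika* 98, 243–250.
10. S. Ling and H. Tong (2005). Testing for a linear MA model against threshold MA models. *Ann. Statist.* 33, 2529–2552. arXiv:math/0603040.
11. Y. Nishiyama (1998). *Entropy Methods for Martingales.* Thesis, Universiteit Utrecht.
12. W. Stute (1997). Nonparametric model checks for regression. *Ann. Statist.* 25, 613–641.
13. G. Tauchen (1985). Diagnostic testing and evaluation of maximum likelihood models. *J. Econometrics* 30, 415–443.
14. A. Wald (1949). Note on the consistency of the maximum likelihood estimate. *Ann. Math. Statist.* 20, 595–601.
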